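\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theonn}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Rr}{\mathrm{R}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Osc}{\mathscr{O}}
\newcommand{\Xsc}{\mathscr{X}}
\newcommand{\Zsc}{\mathscr{Z}}
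\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{Cycle classes on very general real hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a very general, sufficiently ample hypersurface of dimension $2k-1\geq 3$ in a smooth projective real variety, the equivariant class of every cycle of codimension $k$ comes from the ambient variety. We use this to construct real threefolds that fail the real integral Hodge conjecture although their complexification satisfies the integral Hodge conjecture. Some carry non-algebraic loops and others contain no curve of even genus, which answers a question of Benoist and Wittenberg in both of its cases. We also compute the algebraic part of the first homology group of a very general real hypersurface of degree at least $6$ in $\Pb^4$.
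\end{abstract}

\maketitle

\section{Introduction}

All varieties in this article are quasi-projective, and $G$ stands for $\Gal(\Cb/\Rb)$. Let $X$ be a smooth, projective and geometrically connected variety of dimension $d$ over~$\Rb$. A cycle of codimension $k$ on $X$ has a fundamental class in $\Hr^k(X(\Rb),\Zb/2)$ \cite{BH61}, and these classes form a subgroup $\Hr^k_\alg(X(\Rb),\Zb/2)$. For $k=d-1$, we identify it by Poincar\'e duality with a subgroup $\Hr_1^\alg(X(\Rb),\Zb/2)$ of $\Hr_1(X(\Rb),\Zb/2)$. The fundamental class is refined by a class in the equivariant cohomology group $\Hr^{2k}_G(X(\Cb),\Zb(k))$, which satisfies a Hodge-theoretic and a topological constraint. Following O.~Benoist and O.~Wittenberg \cite{BW1}, one says that $X$ satisfies the \emph{real integral Hodge conjecture} in codimension $k$ if every equivariant class subject to these two constraints is algebraic.

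For $1$-cycles, this property has a concrete meaning, expressed by a homomorphism $\varphi$ defined on $\CH_1(X)$. If $X(\Rb)$ is not empty, then $\varphi$ is the fundamental class, with values in $\Hr_1(X(\Rb),\Zb/2)$. If $X(\Rb)$ is empty, then $\varphi$ has values in $\Zb/2$ and sends an integral curve to the coherent Euler characteristic of its normalisation; it is surjective exactly when $X$ contains a geometrically irreducible curve of even geometric genus. In both cases $\varphi$ factors through equivariant cohomology, and Benoist and Wittenberg accordingly distinguish topological, Hodge-theoretic and \emph{cycle-theoretic} obstructions to its surjectivity. The last kind occurs when an element of the target is the image of a class satisfying both constraints without being the image of a cycle. It is the only possible kind when $X(\Cb)$ is simply connected and $\Hr^2(X,\Osc_X)=0$.

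The real integral Hodge conjecture for $1$-cycles is proved in \cite{BW2} for several classes of uniruled threefolds, and the recent preprint \cite{Wu26} of P.~Wu establishes it for all uniruled threefolds and all rationally connected varieties. In the other direction, cycle-theoretic obstructions over $\Rb$ are exhibited in \cite[\S4]{BW1} by means of a degeneration argument of B.~Totaro \cite{Tot13}, but in those examples the integral Hodge conjecture already fails over $\Cb$. Benoist and Wittenberg therefore asked \cite[Question 4.9]{BW1} whether a variety $X$ over $\Rb$ can have a cycle-theoretic obstruction to the surjectivity of $\varphi$ while $X_\Cb$ satisfies the integral Hodge conjecture for $1$-cycles. They found such varieties over non-archimedean real closed fields \cite[\S9.2]{BW2}. Over $\Rb$, these examples only show that the degrees of the required curves cannot be bounded in families. We answer the question in the affirmative, with and without real points.

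\begin{theonn}[Theorem \ref{theo:main}]
Let $d\geq 3$ and $r\geq 1$. There exist smooth projective varieties $X$ of dimension $d$ over $\Rb$ such that $X(\Cb)$ is simply connected, $\Hr^2(X,\Osc_X)=0$ and $\Hr^{2d-2}(X(\Cb),\Zb)$ is generated by classes of algebraic curves, of each of the following two kinds.
\begin{enumerate}
\item The subspace $\Hr_1^\alg(X(\Rb),\Zb/2)$ has codimension at least $r$ in $\Hr_1(X(\Rb),\Zb/2)$.
\item The set $X(\Rb)$ is empty and every geometrically irreducible curve on $X$ has odd geometric genus.
\end{enumerate}
These varieties fail the real integral Hodge conjecture for $1$-cycles.
\end{theonn}

The bound on $d$ is optimal, since the real integral Hodge conjecture holds in dimension at most $2$ \cite[\S2]{BW1}. Our threefolds are hypersurfaces in $\Pb^2\times\Pb^2$ and in a blow-up of the anisotropic quadric fourfold. What controls their curves is the following theorem of Noether--Lefschetz type for real hypersurfaces of \emph{odd} dimension. The precise meaning of ``sufficiently ample'' is given by Definition \ref{defi:admissible} and Lemma \ref{lem:admissible}.

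\begin{theonn}[Theorem \ref{theo:real_NL}]
Let $W$ be a smooth, projective and geometrically connected variety of dimension $2k\geq 4$ over $\Rb$, and let $X\subseteq W$ be the zero locus of a very general real section of a sufficiently ample line bundle. Then the equivariant class of every cycle of codimension $k$ on $X$ lies in the image of the restriction map
\[\Hr_G^{2k}(W(\Cb),\Zb(k))\to\Hr_G^{2k}(X(\Cb),\Zb(k)).\]
\end{theonn}

In projective space, the theorem applies to all degrees for which the hypersurface is of general type. We write $h_\Rb$ for the generator of $\Hr^1(\Pb^{2k}(\Rb),\Zb/2)$ and for its restrictions.

\begin{theonn}[Corollaries \ref{cor:projective_space} and \ref{cor:genus}]
Let $k\geq 2$ and let $X\subseteq\Pb^{2k}_\Rb$ be a very general hypersurface of degree $\delta\geq 2k+2$.
\begin{enumerate}
\item The group $\Hr^k_\alg(X(\Rb),\Zb/2)$ is generated by $h_\Rb^k$.
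\item If $k=2$ and $X(\Rb)$ is empty, then $X$ contains a geometrically irreducible curve of even geometric genus if, and only if, $\delta$ is congruent to $2$ mod $4$.
\end{enumerate}
\end{theonn}

By contrast, every smooth real quartic threefold contains a geometrically irreducible curve of even geometric genus \cite{BW2}. A further application, to zero-cycles on surfaces over $\Rb(t)$, is given in Proposition \ref{prop:index}.

The closest complex results are the theorem of M.~Green and C.~Voisin \cite{Gre89}, by which the Abel--Jacobi map of a very general hypersurface of degree at least $6$ in $\Pb^4$ has torsion image, and M.~Nori's connectivity theorem \cite{Nor93}. They hold modulo torsion, although integral statements were conjectured in $\Pb^4$ by P.~Griffiths and J.~Harris \cite{GH85}. This is not enough for us, because the difference between equivariant and ordinary cohomology consists of $2$-torsion. We proceed as follows. We spread a real cycle out over a variety $T$ that is \'etale over the space of equations. By Nori's argument, the obstruction to extending its complex class to $W\times T$ is torsion, so it can be viewed as a $\Qb/\Zb$-valued linear form on $\Hr_{2k}(W(\Cb),X(\Cb);\Zb)$. A weight argument shows that this form vanishes on the cones over the tori that collapse in a normal crossing degeneration, and these cones generate the whole group. Finally, the pair formed by $W\times T$ and the family of hypersurfaces has no cohomology in lower degrees, unlike the pair $(W,X)$, so the equivariant obstruction vanishes as well. The idea of combining a degeneration with a large group of symmetries to study cohomology with finite coefficients goes back to S.~Bloch and H.~Esnault \cite{BE96} and to O.~Gabber \cite[Appendice]{CT02}; see also \cite{BO20} for an application of degeneration to torsion Hodge classes on threefolds.

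\subsubsection*{Contents}

Section \ref{section:preliminaries} fixes notation and recalls the facts that we need on real cycle classes, positivity, Lefschetz pencils and weights. Section \ref{section:complex} deals with cycles on families of complex hypersurfaces. We descend to $\Rb$ in Section \ref{section:real}, and we construct the examples in Section \ref{section:threefolds}.

\section{Preliminaries}\label{section:preliminaries}

We do not distinguish between a complex variety and its space of complex points.

\subsection{Cycle classes on real varieties}\label{subsection:real_classes}

Let $X$ be a smooth variety over $\Rb$. We denote by
\[\cl:\CH^k(X)\to\Hr_G^{2k}(X(\Cb),\Zb(k))\]
the equivariant cycle class map. It commutes with pullbacks and proper pushforwards, and it lifts the usual class in $\Hr^{2k}(X(\Cb),\Zb(k))$. By work of Krasnov and van Hamel, there is a homomorphism
\begin{equation}\label{eq:to_real_locus}
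\Hr_G^{2k}(X(\Cb),\Zb(k))\to\Hr^k(X(\Rb),\Zb/2),
\end{equation}
compatible with pullbacks, that carries $\cl(Z)$ to the Borel--Haefliger class of $Z$. We refer to \cite[Introduction and \S1]{BW1} for these facts.

\begin{theo}[Benoist--Wittenberg]\label{theo:BW}
Let $X$ be a smooth projective variety of positive dimension over $\Rb$ such that $X(\Cb)$ is simply connected and $\Hr^2(X,\Osc_X)=0$. If $X$ satisfies the real integral Hodge conjecture for $1$-cycles, then $\Hr_1^\alg(X(\Rb),\Zb/2)=\Hr_1(X(\Rb),\Zb/2)$ and $X$ contains a geometrically irreducible curve of even geometric genus.
\end{theo}

\begin{proof}
This is \cite[Theorem A]{BW1}, since $\Pic(X)\subseteq\Pic(X_\Cb)$ is torsion free.
\end{proof}

We write $\omega\in\Hr^1_G(X(\Cb),\Zb/2)$ for the pullback of the generator of $\Hr^1(G,\Zb/2)$. Suppose that $X$ is projective and geometrically connected of dimension $d$, and that $X(\Rb)$ is empty. Then $\Hr^*_G(X(\Cb),\Zb/2)$ is the cohomology of the closed manifold $X(\Cb)/G$, and we let $\deg:\Hr^{2d}_G(X(\Cb),\Zb/2)\to\Zb/2$ be evaluation on its fundamental class. The next lemma is also contained in \cite[\S3]{BW1}.

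\begin{lem}\label{lem:parity}
In this situation, let $C\subseteq X$ be a geometrically integral curve of geometric genus $g$. Then $\deg(\omega^2\cl(C))=1-g$ in $\Zb/2$.
\end{lem}

\begin{proof}
By the projection formula, the left-hand side is the value of $\omega^2$ on the surface $C'(\Cb)/G$, where $C'$ is the normalisation of $C$. The orientation cover of this surface is $C'(\Cb)$, so $\omega$ is its first Stiefel--Whitney class. Thus the value in question is the Euler characteristic $1-g$ of the surface, taken mod $2$.
\end{proof}

\subsection{Admissible line bundles}

Until the end of Section \ref{section:complex}, we let $W$ be a connected smooth projective \emph{complex} variety of dimension $N=2k\geq 4$. Given a globally generated line bundle $L$ on $W$, we set $V=\Hr^0(W,L)$ and we let $M$ be the kernel of the evaluation map $V\otimes\Osc_W\to L$.

\begin{defi}\label{defi:admissible}
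The line bundle $L$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(a)] One has $L\simeq A^{N+1}\otimes B$ with $A$ very ample and $B$ globally generated.
\item[(b)] One has $\Hr^i(W,\Omega_W^j\otimes\bigwedge^vM\otimes L)=0$ for all $i\geq 1$, $j\geq 0$ and $0\leq v\leq i+1$.
\end{itemize}
\end{defi}

The arguments in the next lemma are standard; the use of diagonals is due to Green \cite{Gre84}.

\begin{lem}\label{lem:admissible}\leavevmode
\begin{enumerate}
\item The line bundle $\Osc(\delta)$ on $\Pb^N$ is admissible for every $\delta\geq N+2$.
\item For every ample line bundle $H$ on $W$, there exists an integer $m$ such that $L$ is admissible whenever $L\otimes H^{-m}$ is nef.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\bigwedge^vM$ is a direct summand of $M^{\otimes v}$, it suffices to check (b) with $M^{\otimes v}$ in place of $\bigwedge^vM$.

On $\Pb^N$, condition (a) is clear. The bundle $M$ is $1$-regular by its defining exact sequence and $\Omega^j$ is $(j+1)$-regular by Bott's formula. Hence $\Omega^j\otimes M^{\otimes v}$ is $(j+v+1)$-regular \cite[Proposition 1.8.9]{Laz04}, and its twist by $\Osc(\delta)$ has no $\Hr^i$ if $\delta\geq j+v+1-i$. This inequality holds for $j\leq N$, $v\leq i+1$ and $\delta\geq N+2$.

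For the second assertion, recall Fujita's theorem \cite[Theorem 1.4.35]{Laz04}: a given coherent sheaf on a projective variety has no higher cohomology after twisting by a large enough power of a given ample bundle and by an arbitrary nef bundle. Fix a very ample bundle $A$. For $m$ large, the bundle $L\otimes A^{-N-1}$ is then $0$-regular with respect to $A$, hence globally generated, and $L$ has no higher cohomology. It follows that the derived direct image of $\mathscr{I}_\Delta\otimes(\Osc_W\boxtimes L)$ under the first projection $W\times W\to W$ is $M$, where $\mathscr{I}_\Delta$ is the ideal of the diagonal, which is flat over $W$. Number the factors of $W^{v+1}$ from $0$ to $v$. The K\"unneth formula now gives
\[\Hr^i(W,\Omega_W^j\otimes M^{\otimes v}\otimes L)\cong\Hr^i\Bigl(W^{v+1},\,p_0^*\Omega_W^j\otimes\bigotimes_{l=1}^vp_{0l}^*\mathscr{I}_\Delta\otimes L^{\boxtimes(v+1)}\Bigr).\]
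Only the finitely many pairs with $j\leq N$ and $v\leq N+1$ matter, so Fujita's theorem on $W^{v+1}$ concludes the proof.
\end{proof}

\subsection{Lefschetz theory}\label{subsection:lefschetz}

Let $L$ be very ample. We regard $V$ as an affine space, we write $X_F\subseteq W$ for the zero locus of $F\in V$, and we let $V^\sm\subseteq V$ be the open subset over which $X_F$ is a smooth divisor. For $F\in V^\sm$, the groups $\Hr_i(W,X_F;\Zb)$ vanish for $i<N$. The groups
\[\Lambda_F=\Hr_N(W,X_F;\Zb)\]
form a local system on $V^\sm$. Given $c,c'\in\Lambda_F$, we denote by $(c,c')$ the intersection number of their boundaries in $X_F$. This pairing is alternating because $N-1$ is odd.

A Lefschetz pencil through $X_F$ provides thimbles $\Delta_i\in\Lambda_F$ and loops $\gamma_i\in\pi_1(V^\sm,F)$ with the following classical properties (see \cite[\S\S5--7]{Lam81} and \cite[Chapters 2 and 3]{Voi03}).
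\begin{itemize}
\item[(L1)] The classes $\Delta_i$ generate $\Lambda_F$.
\item[(L2)] Up to sign, they lie in a single orbit of $\pi_1(V^\sm,F)$.
\item[(L3)] One has $\gamma_i(c)=c\pm(c,\Delta_i)\Delta_i$ for every $c\in\Lambda_F$.
\end{itemize}

\begin{rema}
These facts are often stated for the vanishing cycles $\partial\Delta_i$, but the usual proofs give them in the above form. Indeed, up to sign, a thimble is determined by a path from $F$ to a smooth point of the discriminant, and (L2) follows from the irreducibility of the discriminant. For (L3), the monodromy is induced by a diffeomorphism of the pair $(W,X_F)$ supported in a Milnor ball $D$. Thus $\gamma_i(c)-c$ comes from $\Hr_N(D,D\cap X_F;\Zb)\cong\Hr_{N-1}(D\cap X_F;\Zb)\cong\Zb$, where it is computed by the Picard--Lefschetz formula.
\end{rema}

\subsection{A lemma on weights}

Let $Y$ be a smooth complex variety and let $U\subseteq Y$ be a smooth locally closed subvariety. Choose smooth projective compactifications $\overline{Y}$ and $\overline{U}$ with normal crossing boundaries such that the inclusion extends to a morphism $\iota:\overline{U}\to\overline{Y}$.

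\begin{lem}\label{lem:weights}
Let $n\geq 3$ and let $\eta\in\Hr^n(Y,U;\Qb)$ be a class of weight at most $n$. For every point $o\in\overline{U}$, there exist Euclidean neighbourhoods $Y'$ of $\iota(o)$ in $\overline{Y}$ and $U'\subseteq\iota^{-1}(Y')$ of $o$ in $\overline{U}$ such that $\eta$ restricts to zero in $\Hr^n(Y\cap Y',U\cap U';\Qb)$.
\end{lem}

\begin{proof}
Write $j_Y:Y\to\overline{Y}$ and $j_U:U\to\overline{U}$ for the inclusions. The group $\Hr^n(Y,U;\Qb)$ is the cohomology in degree $n-1$ of the cone of
\[\Rr\Gamma(\overline{Y},\Rr j_{Y*}\Qb)\to\Rr\Gamma(\overline{U},\Rr j_{U*}\Qb).\]
Its weight filtration is that of the mixed cone (\cite[8.3.8]{Del74}, \cite[Theorem 3.22]{PS08}): the classes of weight at most $n-1+r$ are those which come from the cone obtained by applying the truncation $\tau_{\leq r-1}$ to $\Rr j_{Y*}\Qb$ and the truncation $\tau_{\leq r}$ to $\Rr j_{U*}\Qb$. Taking $r=1$, we see that $\eta$ comes from the cone of
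\[\Rr\Gamma(\overline{Y},\Qb)\to\Rr\Gamma(\overline{U},\tau_{\leq 1}\Rr j_{U*}\Qb).\]
In the colimit over all pairs $(Y',U')$, this becomes the cone of the map of stalks $\Qb\to(\tau_{\leq 1}\Rr j_{U*}\Qb)_o$, which has no cohomology in degree $n-1\geq 2$.
\end{proof}

\section{Families of complex hypersurfaces}\label{section:complex}

In this section, the line bundle $L$ is admissible and $T$ is a connected affine complex variety with an \'etale morphism to $V^\sm$. We set $Y=W\times T$ and we let $\Xsc\subseteq Y$ be the corresponding family of hypersurfaces. We fix a cycle $\Zsc$ of codimension $k$ on $\Xsc$. The obstruction to extending its class $[\Zsc]\in\Hr^N(\Xsc,\Zb)$ to $Y$ is the coboundary
\[\partial[\Zsc]\in\Hr^{N+1}(Y,\Xsc;\Zb),\]
and our aim is to show that it vanishes.

\subsection{Rational coefficients}

The following statement is a case of Nori's connectivity theorem \cite{Nor93}. We need it for line bundles that are not powers of a fixed one, so we include the proof, which follows Nori's method (compare \cite[Chapter 8]{Voi03}).

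\begin{prop}\label{prop:nori}
The class $\partial[\Zsc]$ is torsion.
\end{prop}

\begin{proof}
It suffices to extend $[\Zsc]$ to $Y$ with complex coefficients, and we may use algebraic de Rham cohomology. The class $[\Zsc]$ lifts to $\mathbb{H}^N(\Xsc,\Omega_\Xsc^{\geq k})$. The kernel of the surjection $\Omega_Y^a\to\Omega_\Xsc^a$ is the vector bundle $\Omega_Y^a(\log\Xsc)\otimes L^{-1}$. Hence it is enough to prove that this bundle has no $\Hr^b$ when $a+b=N+1$ and $a\geq k$. Since $T$ is affine, cohomology and base change reduce us to showing that
\begin{equation}\label{eq:vanishing}
\Hr^b\bigl(W,\Omega_Y^a(\log\Xsc)_{|W\times\{t\}}\otimes L^{-1}\bigr)=0
\end{equation}
for these pairs $(a,b)$ and for every $t\in T$.

Write the bundle of $1$-jets of sections of $L$ on $Y$ as $J_Y\otimes L$, so that $J_Y$ is an extension of $\Osc_Y$ by $\Omega^1_Y$, and define $J_W$ in the same way. The jet of the tautological equation of $\Xsc$ gives an exact sequence
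\[0\to L^{-1}\to J_Y\to\Omega^1_Y(\log\Xsc)\to 0.\]
In a local trivialisation of $L$ in which the equation is a function $f$, the two maps are $1\mapsto(f,df)$ and $(g,\alpha)\mapsto\alpha-g\,df/f$. The tangent space of $T$ at $t$ is $V$, so the restriction of $J_Y$ to $W\times\{t\}$ is $J_W\oplus(V^\vee\otimes\Osc_W)$. The component $L^{-1}\to V^\vee\otimes\Osc_W$ of the first map is the transpose of the evaluation map. We obtain an exact sequence
\[0\to J_W\to\Omega_Y^1(\log\Xsc)_{|W\times\{t\}}\to M^\vee\to 0.\]
Consequently, the bundle $\Omega_Y^a(\log\Xsc)_{|W\times\{t\}}$ is an iterated extension of bundles $\Omega_W^u\otimes\bigwedge^vM^\vee$ with $v\leq a$. Set $i=N-b=a-1$, so that $i\geq k-1\geq 1$ and $v\leq i+1$. By Serre duality, the space $\Hr^b(W,\Omega_W^u\otimes\bigwedge^vM^\vee\otimes L^{-1})$ is dual to $\Hr^i(W,\Omega_W^{N-u}\otimes\bigwedge^vM\otimes L)$, which vanishes since $L$ is admissible. This proves (\ref{eq:vanishing}).
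\end{proof}

\subsection{Vanishing tori}\label{subsection:tori}

Let $P,Q\in V$. Suppose given a point $w\in W$ and holomorphic coordinates $x_1,\ldots,x_N$ centred at $w$, identifying a neighbourhood of $w$ with a polydisc $\{|x_i|<r\}$ on which $Q$ does not vanish and
\begin{equation}\label{eq:normal_crossing}
P/Q=x_1\cdots x_N.
\end{equation}
For real numbers $\rho_1,\ldots,\rho_N\in(0,r)$ with product $s$, the set
\[\tau(\rho)=\{x:\ |x_i|=\rho_i\text{ for all }i,\ x_1\cdots x_N=s\}\]
is a torus of dimension $N-1$ in $X_{P-sQ}$, which we orient using the arguments of $x_2,\ldots,x_N$. If $P-sQ\in V^\sm$, the cone over $\tau(\rho)$ with vertex $w$ has a class $c_s\in\Lambda_{P-sQ}$. This class depends only on $s$, and it is flat along any interval over which $P-sQ$ stays in $V^\sm$.

\begin{lem}\label{lem:torus}
Let $V^0\subseteq V^\sm$ be a nonempty Zariski open subset. One can choose the above data and a number $s_0\in(0,r^N)$ in such a way that $P-sQ\in V^0$ for all $s\in(0,s_0]$ and $(c_{s_0},c')=1$ for some $c'\in\Lambda_{P-s_0Q}$.
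\end{lem}

\begin{proof}
Write $L=A^{N+1}\otimes B$ as in Definition \ref{defi:admissible} and pick any $w\in W$. Choose a section $b$ of $B$ and sections $u_0,\ldots,u_N$ of $A$ such that $bu_0$ does not vanish at $w$ and the functions $z_i=u_i/u_0$ are local coordinates centred at $w$. After rescaling $u_1,\ldots,u_N$, we may assume that these coordinates identify a neighbourhood $D$ of $w$ on which $bu_0$ does not vanish with the ball of radius $2$. Set
\[P=b\,u_1\cdots u_N(u_0-u_1-\cdots-u_N),\qquad Q_0=b\,u_0^{N+1}.\]
For $Q$ close to $Q_0$, the functions
\[x_1=z_1(1-z_1-\cdots-z_N)\,Q_0/Q,\qquad x_i=z_i\quad(i\geq 2)\]
satisfy (\ref{eq:normal_crossing}). They are coordinates on a polydisc around $w$ whose radius $r$ can be taken independent of $Q$, and so small that $\sum|z_i|<1$ on it. Fix $s_0>0$ smaller than $r^N$ and than $(N+1)^{-N-1}$, and fix radii $\rho_i<r$ with product $s_0$.

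First take $Q=Q_0$. On the open simplex $\{z\in\Rb^N:z_i>0,\ \sum z_i<1\}\subseteq D$, the function $P/Q_0=z_1\cdots z_N(1-\sum z_i)$ has strictly concave logarithm, tends to $0$ at the boundary and has maximum $(N+1)^{-N-1}$. Its level set $S$ at the value $s_0$ is therefore a smooth sphere of dimension $N-1$. Both $S$ and $\tau(\rho)$ lie in the smooth locus of $X_{P-s_0Q_0}$. The points of $S$ in the polydisc are those at which all the $x_i$ are positive real numbers with product $s_0$, so $S$ meets $\tau(\rho)$ exactly at the point $x=\rho$. The intersection is transverse in $X_{P-s_0Q_0}$, because in the coordinates $x_i$ the tangent space of $S$ at this point is real and that of $\tau(\rho)$ is purely imaginary.

When $Q$ stays close to $Q_0$, the hypersurface $X_{P-s_0Q}$ moves by a small isotopy near the compact set $S\cup\tau(\rho)$. Thus it contains a sphere that lies in $D$ and has intersection number $\pm1$ with the torus $\tau(\rho)$ attached to $Q$. This sphere bounds a chain in the ball $D$, which yields the class $c'$ as soon as $X_{P-s_0Q}$ is smooth. Choose such a $Q$ with $P-s_0Q\in V^0$. Then $P-sQ\in V^0$ for all but finitely many $s\in\Cb$. Multiplying $Q$ by a suitable complex number close to $1$, we ensure that none of the exceptional values lies in $(0,s_0]$.
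\end{proof}

\begin{lem}\label{lem:monodromy}
Let $F\in V^\sm$ and set $\pi=\pi_1(V^\sm,F)$.
\begin{enumerate}
\item If $c,c'\in\Lambda_F$ satisfy $(c,c')=1$, then the $\pi$-orbit of $c$ generates $\Lambda_F$.
\item A homomorphism $\Lambda_F\to\Qb$ that is invariant under a subgroup of finite index of $\pi$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
By (L3) and (L2), the subgroup generated by the orbit of $c$ contains $(c,\Delta_i)\Delta_j$ for all $i$ and $j$. By (L1) and the existence of $c'$, the integers $(c,\Delta_i)$ generate the unit ideal. So this subgroup contains every $\Delta_j$, and the first assertion follows from (L1).

Let $f$ be a homomorphism as in the second assertion. By Lemma \ref{lem:torus}, the pairing on $\Lambda_F$ is not zero, so $(c,\Delta_i)\neq 0$ for some $c$ and some $i$. By (L2), there is then such a $c$ for every $i$. Choose $n\geq 1$ such that $\gamma_i^n$ fixes $f$. As $(\Delta_i,\Delta_i)=0$, we have $\gamma_i^n(c)=c\pm n(c,\Delta_i)\Delta_i$, hence $f(\Delta_i)=0$. Therefore $f=0$ by (L1).
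\end{proof}

\begin{cor}\label{cor:low_degree}
One has $\Hr^i(Y,\Xsc;\Zb)=0$ for $i\leq N$. Moreover, the group $\Hr^N(Y,\Xsc;\Qb/\Zb)$ is the group of global sections over $T$ of the local system with stalks $\Hom(\Lambda_F,\Qb/\Zb)$.
\end{cor}

\begin{proof}
Let $R$ be an abelian group. The pair $(Y,\Xsc)$ is a locally trivial fibration over $T$. The cohomology of its fibres with coefficients in $R$ vanishes in degrees less than $N$ and equals $\Hom(\Lambda_F,R)$ in degree $N$. By the Leray spectral sequence, the group $\Hr^i(Y,\Xsc;R)$ vanishes for $i<N$ and equals $\Hom(\Lambda_F,R)^{\pi_1(T)}$ for $i=N$. Since $T\to V^\sm$ is dominant, the image of $\pi_1(T)$ in $\pi_1(V^\sm)$ has finite index. For $R=\Zb$, the group of invariants is then zero by Lemma \ref{lem:monodromy}.
\end{proof}

\subsection{Integral coefficients}

\begin{prop}\label{prop:integral}
The class $\partial[\Zsc]\in\Hr^{N+1}(Y,\Xsc;\Zb)$ is zero.
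\end{prop}

\begin{proof}
By Proposition \ref{prop:nori}, the class $\partial[\Zsc]$ is the Bockstein of a class $\zeta\in\Hr^N(Y,\Xsc;\Qb/\Zb)$. We will show that $\zeta=0$. By Corollary \ref{cor:low_degree}, it suffices to prove that the restriction $\zeta_t$ of $\zeta$ to a single fibre vanishes. We are thus free to shrink $T$, and we assume that $T$ is finite \'etale over an open subset $V^0$ of $V^\sm$ and that the support $|\Zsc|$ contains no fibre of $\Xsc\to T$.

\emph{Step 1: a rational lift of $\zeta$.} Set $U=\Xsc\setminus|\Zsc|$. The Bockstein of the image of $\zeta$ in $\Hr^N(Y,U;\Qb/\Zb)$ is the coboundary of $[\Zsc]_{|U}=0$. This image is therefore the reduction of a class $\eta\in\Hr^N(Y,U;\Qb)$. The triple $(Y,\Xsc,U)$ gives an exact sequence
\[\Hr^N(Y,\Xsc;\Qb)\to\Hr^N(Y,U;\Qb)\to\Hr^N(\Xsc,U;\Qb)\]
of mixed Hodge structures. The first term vanishes by Corollary \ref{cor:low_degree}. The last term is a sum of copies of $\Qb(-k)$ indexed by the components of $|\Zsc|$. Hence $\eta$ has weight $2k=N$, and Lemma \ref{lem:weights} applies to it. For this purpose, we fix a smooth projective compactification $\overline{T}$ of $T$ with normal crossing boundary, we take $\overline{Y}=W\times\overline{T}$, and we choose $\overline{U}$ and $\iota:\overline{U}\to\overline{Y}$ accordingly.

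\emph{Step 2: reduction to a vanishing torus.} Choose $P$, $Q$, $w$, $x_1,\ldots,x_N$ and $s_0$ as in Lemma \ref{lem:torus}, and set $F=P-s_0Q$. We claim that
\begin{equation}\label{eq:claim}
\zeta_t(c_{s_0})=0\quad\text{for every point $t\in T$ above $F$.}
\end{equation}
Grant this for the moment and fix one such $t$. Every loop in $V^0$ based at $F$ lifts to a path from $t$ to another point above $F$, and $\zeta$ is flat along that path. So $\zeta_t$ vanishes on the orbit of $c_{s_0}$ under $\pi_1(V^0,F)$. This group surjects onto $\pi_1(V^\sm,F)$, and Lemma \ref{lem:monodromy} yields $\zeta_t=0$. It remains to prove (\ref{eq:claim}).

\emph{Step 3: tori that avoid the cycle.} Let $t\in T$ lie above $F$. Lift the path $s\mapsto P-sQ$, for $s\in(0,s_0]$, to a path $s\mapsto t(s)$ in $T$ with $t(s_0)=t$. By flatness, it suffices to prove that $\zeta_{t(s)}(c_s)=0$ for one value of $s$. Since $T\to V^0$ is a finite covering, there exist an integer $e\geq 1$ and a holomorphic map $\theta$ from a small punctured disc to $T$ that lifts $\sigma\mapsto P-\sigma^eQ$ and satisfies $\theta(\sigma)=t(\sigma^e)$ for $\sigma>0$. Regular functions on $T$ are integral over the regular functions on $V^0$, so their pullbacks by $\theta$ are meromorphic at $0$. In particular, $\theta$ has a limit $\theta(0)\in\overline{T}$.

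For $y=(y_1,\ldots,y_N)\in(\Cb^\times)^N$ close to $0$, set
\[\Phi(y)=\bigl((y_1^e,\ldots,y_N^e),\,\theta(y_1\cdots y_N)\bigr)\in W\times T,\]
the first component being written in the coordinates $x_i$. By (\ref{eq:normal_crossing}), the map $\Phi$ takes values in $\Xsc$. Let $W'$ be an affine neighbourhood of $w$, and let $\Xsc'$ be the Zariski closure of the image of $\Phi$ in $W'\times T$. It is an irreducible affine variety. It is not contained in $|\Zsc|$, because the image of $\Phi$ contains a Euclidean open subset of a fibre of $\Xsc\to T$. Every nonzero regular function on $\Xsc'$ pulls back by $\Phi$ to the quotient of a nonzero convergent power series in $y$ by a monomial.

Fix positive real numbers $a_1,\ldots,a_N$ that are linearly independent over $\Qb$, and consider, for small $\varepsilon>0$, the tori
\[\Theta_\varepsilon=\{y:\ |y_i|=\varepsilon^{a_i}\text{ for all }i\}.\]
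Call $\sum a_im_i$ the order of the monomial $y^m$, for $m\in\Zb^N$. Distinct monomials have distinct orders. If $g$ is a nonzero regular function on $\Xsc'$, the series $g\circ\Phi$ thus has a unique term $\lambda y^m$ of least order, and
\begin{equation}\label{eq:leading_term}
(g\circ\Phi)/\lambda y^m\to 1\quad\text{uniformly on $\Theta_\varepsilon$ as $\varepsilon\to 0$.}
\end{equation}
Applying (\ref{eq:leading_term}) to a nonzero function that vanishes on $\Xsc'\cap|\Zsc|$, we see that $\Phi(\Theta_\varepsilon)\subseteq U$ for small $\varepsilon$. Next, embed $\overline{U}$ in a projective space and write the inclusion $\Xsc'\cap U\to\overline{U}$ generically as $[g_0:\cdots:g_n]$, with $g_l$ regular on $\Xsc'$. Number these functions so that $g_0$ is nonzero and its leading term has the least order. By (\ref{eq:leading_term}), each ratio $(g_l/g_0)\circ\Phi$ converges uniformly on $\Theta_\varepsilon$ to a constant: either $g_l$ has the same leading monomial as $g_0$, or the ratio tends to $0$. We conclude that the sets $\Phi(\Theta_\varepsilon)$ converge to a single point $o\in\overline{U}$. Necessarily $\iota(o)=(w,\theta(0))$.

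\emph{Step 4: conclusion.} Set $\sigma=\varepsilon^{a_1+\cdots+a_N}$, $s=\sigma^e$ and $\rho_i=\varepsilon^{ea_i}$. The coordinates of any point of $\tau(\rho)$ admit $e$-th roots whose product is $\sigma$, so
\[\tau(\rho)\times\{t(s)\}\subseteq\Phi(\Theta_\varepsilon).\]
Let $Y'$ and $U'$ be the neighbourhoods that Lemma \ref{lem:weights} attaches to $\eta$ and $o$. For small $\varepsilon$, the torus $\tau(\rho)\times\{t(s)\}$ lies in $U\cap U'$, and the cone over it with vertex $(w,t(s))$ lies in $Y\cap Y'$. Hence $\eta$ vanishes on this cone. Reducing mod $\Zb$, we get $\zeta_{t(s)}(c_s)=0$, which proves (\ref{eq:claim}).
\end{proof}

\section{Real hypersurfaces}\label{section:real}

We now let $W$ be a smooth, projective and geometrically connected variety of dimension $N=2k\geq 4$ over $\Rb$, and we let $L$ be a line bundle on $W$ whose complexification is admissible. Fix a model of $(W,L)$ over a finitely generated subfield $K$ of $\Rb$, and a basis of $V=\Hr^0(W,L)$ defined over $K$. We say that $F\in V$, or its zero locus, is \emph{very general} if the coordinates of $F$ in this basis are algebraically independent over $K$. Such sections form the complement of countably many proper algebraic subsets. They are therefore dense in $V$ for the Euclidean topology, and their zero loci are smooth.

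\begin{theo}\label{theo:real_NL}
Let $X\subseteq W$ be the zero locus of a very general section $F$ of $L$. For every cycle $Z$ of codimension $k$ on $X$, the class $\cl(Z)$ is the restriction of an element of $\Hr^{2k}_G(W(\Cb),\Zb(k))$. In particular, every element of $\Hr^k_\alg(X(\Rb),\Zb/2)$ is the restriction of an element of $\Hr^k(W(\Rb),\Zb/2)$.
\end{theo}

\begin{proof}
We may assume that $Z$ is an integral subvariety. It is defined over a finitely generated $K$-subalgebra $R$ of $\Rb$ containing the coordinates of $F$. As these coordinates are algebraically independent, the morphism from $\Spec R$ to the affine space of sections over $K$ is dominant. After localising $R$, we may assume that this morphism is smooth, that it takes values in the locus of smooth hypersurfaces, and that the model of $Z$ is flat over $R$. The inclusion $R\subseteq\Rb$ defines a real point $t$ of $\Spec(R\otimes_K\Rb)$ above $F$. Cut this scheme by real hypersurfaces through $t$, transversally to the fibre over $F$, and pass to a connected affine neighbourhood of $t$. We obtain an affine real variety $T$ that is \'etale over $V^\sm$ and contains $t$. It is geometrically connected because it is connected and has a real point. Set $Y=W\times T$, let $\Xsc\subseteq Y$ be the family of hypersurfaces, and let $\Zsc\subseteq\Xsc$ be the flat family of subschemes whose fibre at $t$ is $Z$.

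Consider the Hochschild--Serre spectral sequence
\[\mathrm{E}_2^{p,q}=\Hr^p\bigl(G,\Hr^q(Y(\Cb),\Xsc(\Cb);\Zb(k))\bigr)\Rightarrow\Hr_G^{p+q}(Y(\Cb),\Xsc(\Cb);\Zb(k)).\]
By Corollary \ref{cor:low_degree}, its rows $q\leq N$ vanish, so the forgetful map
\[\Hr_G^{N+1}(Y(\Cb),\Xsc(\Cb);\Zb(k))\to\Hr^{N+1}(Y(\Cb),\Xsc(\Cb);\Zb(k))\]
is injective. It carries the coboundary of $\cl(\Zsc)$ to $\partial[\Zsc_\Cb]$, which is zero by Proposition \ref{prop:integral}. Hence $\cl(\Zsc)$ is the restriction of an element of $\Hr^N_G(Y(\Cb),\Zb(k))$. Restricting to the fibre over the real point $t$ gives the first assertion. The second follows from it by the naturality of (\ref{eq:to_real_locus}).
\end{proof}

\begin{cor}\label{cor:projective_space}
Let $k\geq 2$ and let $X\subseteq\Pb_\Rb^{2k}$ be a very general hypersurface of degree $\delta\geq 2k+2$. Then $\Hr^k_\alg(X(\Rb),\Zb/2)$ is generated by $h_\Rb^k$.
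\end{cor}

\begin{proof}
Theorem \ref{theo:real_NL} applies by Lemma \ref{lem:admissible}, and the class $h_\Rb^k$ of a linear section is algebraic.
\end{proof}

\begin{cor}\label{cor:genus}
Let $X\subseteq\Pb^4_\Rb$ be a very general hypersurface of degree $\delta\geq 6$ such that $X(\Rb)$ is empty. Then $X$ contains a geometrically irreducible curve of even geometric genus if, and only if, $\delta$ is congruent to $2$ mod $4$.
\end{cor}

\begin{proof}
The degree $\delta$ is even since $X(\Rb)$ is empty. If it is congruent to $2$ mod $4$, a smooth plane section has even genus $(\delta-1)(\delta-2)/2$. Suppose that $4$ divides $\delta$.

Let $Q_3\subseteq\Pb_\Rb^4$ be the quadric defined by the sum of the squares of the coordinates. A non-real point of $\Pb^4(\Cb)$ lies on a unique real line, and each of the two open hemispheres of that line contains exactly one point of $Q_3(\Cb)$. Contracting every hemisphere onto this point gives an equivariant deformation retraction of $\Pb^4(\Cb)\setminus\Pb^4(\Rb)$ onto $Q_3(\Cb)$. The resulting map $X(\Cb)\to Q_3(\Cb)$ preserves the hyperplane class, so its degree is $\delta/2$, which is even. The induced map $X(\Cb)/G\to Q_3(\Cb)/G$ then has degree $0$ mod $2$. It follows that every element of $\Hr^6_G(\Pb^4(\Cb),\Zb/2)$ restricts to zero on $X(\Cb)$. By Theorem \ref{theo:real_NL}, we get $\omega^2\cl(C)=0$ for every curve $C\subseteq X$, and we conclude by Lemma \ref{lem:parity}.
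\end{proof}

\begin{rema}
The proof of Theorem \ref{theo:real_NL} uses in an essential way that the coefficients of $F$ are transcendental, so it gives no example defined over a number field. It also says nothing about cycles of codimension greater than $k$ on $X$.
\end{rema}

\section{Threefolds}\label{section:threefolds}

We now take $k=2$. We look for fourfolds $W$ whose surfaces cut out all the complex curve classes of $X$, but not all the equivariant ones.

\begin{lem}\label{lem:complex_IHC}
Let $W$ be a simply connected smooth projective complex fourfold such that $\Hr^2(W,\Osc_W)=0$ and $\Hr^4(W,\Zb)$ is generated by algebraic classes. Let $X\subseteq W$ be a smooth ample divisor such that cup-product with $[X]$ is a surjection $\Hr^4(W,\Zb)\to\Hr^6(W,\Zb)$. Then $X$ is simply connected, $\Hr^2(X,\Osc_X)=0$, and $\Hr^4(X,\Zb)$ is generated by classes of curves.
\end{lem}

\begin{proof}
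The Lefschetz hyperplane theorem gives the first two assertions, and shows that the Gysin map $\Hr^4(X,\Zb)\to\Hr^6(W,\Zb)$ is an isomorphism. Its composite with the restriction map $\Hr^4(W,\Zb)\to\Hr^4(X,\Zb)$ is cup-product with $[X]$, so the restriction map is surjective.
\end{proof}

\subsection{Threefolds with real points}

\begin{prop}\label{prop:loops}
Let $\Sigma\subseteq\Rb^4$ be a compact connected smooth hypersurface. For every large enough $m$, there exists a smooth hypersurface $X\subseteq\Pb_\Rb^2\times\Pb_\Rb^2$ of bidegree $(m,m+1)$ with the following properties.
\begin{enumerate}
\item The variety $X_\Cb$ satisfies the conclusions of Lemma \ref{lem:complex_IHC}.
\item The real locus $X(\Rb)$ has a connected component diffeomorphic to $\Sigma$ on which every element of $\Hr^2_\alg(X(\Rb),\Zb/2)$ restricts to zero.
\end{enumerate}
\end{prop}

\begin{proof}
Set $W=\Pb_\Rb^2\times\Pb_\Rb^2$ and $L=\Osc(m,m+1)$. By Lemma \ref{lem:admissible}, the bundle $L$ is admissible for large $m$. Let $\alpha$ and $\beta$ be the two hyperplane classes. In the basis $(\alpha^2\beta,\alpha\beta^2)$ of $\Hr^6(W(\Cb),\Zb)$, the products of $c_1(L)$ with $\alpha^2$, $\alpha\beta$ and $\beta^2$ are
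\[(m+1,0),\qquad(m,m+1),\qquad(0,m).\]
Among the $2\times 2$ minors of this family are the coprime integers $(m+1)^2$ and $m^2$, so the three vectors generate $\Zb^2$. Thus Lemma \ref{lem:complex_IHC} applies to every smooth member of $|L|$.

View $\Rb^4$ as a standard affine chart of $W(\Rb)$. The hypersurface $\Sigma$ is the zero set of a smooth function on $\Rb^4$ having $0$ as a regular value. Approximate this function by a polynomial, in the $C^1$ topology on a compact neighbourhood of $\Sigma$. For large $m$, the polynomial is a section of $L$, and we choose a very general section $F$ close to it. The real locus of $X=X_F$ then has a connected component that is diffeomorphic to $\Sigma$ and contained in $\Rb^4$. Since $\Rb^4$ is contractible, every element of $\Hr^2(W(\Rb),\Zb/2)$ restricts to zero on this component. Theorem \ref{theo:real_NL} now gives the second assertion.
\end{proof}

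\begin{rema}
The curves that generate $\Hr^4(X(\Cb),\Zb)$ in this example are defined over $\Rb$. After subtracting a combination of their classes, any equivariant class maps to zero in $\Hr^4(X(\Cb),\Zb(2))$, and is then killed by $2$. When $\Hr_1(\Sigma,\Zb/2)\neq 0$, the failure of the real integral Hodge conjecture given by Theorem \ref{theo:BW} is therefore witnessed by classes of order $2$.
\end{rema}

\subsection{Threefolds without real points}

Let $Q_4\subseteq\Pb^5_\Rb$ be the anisotropic quadric fourfold and let $\ell$ be a line on its complexification. The line $\ell$ is disjoint from its conjugate, as otherwise their intersection would contain a real point. We let $W$ be the blow-up of $Q_4$ along the union of these two lines. It is a real variety without real points. We denote by $h$ the pullback of the hyperplane class, and by $E$ and $E'$ the two conjugate exceptional divisors of $W_\Cb$.

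\begin{prop}\label{prop:even_genus}
Let $n$ be a large enough odd integer and let $X\subseteq W$ be the zero locus of a very general section of the line bundle $L$ of class $(4n+2)h-n(E+E')$. Then $X_\Cb$ satisfies the conclusions of Lemma \ref{lem:complex_IHC}, and $\deg(\omega^2\cl(Z))=0$ for every $1$-cycle $Z$ on $X$.
\end{prop}

\begin{proof}
The classes $h-E$ and $h-E'$ are globally generated and their sum is ample relative to $Q_4$, so $H=3h-E-E'$ is ample. Since $L$ has class $nH+(n+2)h$, it is admissible for large $n$ by Lemma \ref{lem:admissible}.

The variety $W_\Cb$ is rational. By the blow-up formula, its integral cohomology is torsion free and generated by algebraic classes, and
\begin{align*}
\Hr^2(W(\Cb),\Zb)&=\Zb h\oplus\Zb E\oplus\Zb E',\\
\Hr^4(W(\Cb),\Zb)&=\Hr^4(Q_4(\Cb),\Zb)\oplus\Zb hE\oplus\Zb E^2\oplus\Zb hE'\oplus\Zb E'^2.
\end{align*}
The class $h^2\in\Hr^4(Q_4(\Cb),\Zb)$ is the sum of the two classes of planes, which form a basis, so it is nonzero modulo every prime. By Poincar\'e duality, the surjectivity required in Lemma \ref{lem:complex_IHC} amounts to the injectivity of multiplication by $c_1(L)$ from $\Hr^2(W(\Cb),\Zb/p)$ to $\Hr^4(W(\Cb),\Zb/p)$ for every prime $p$. Set $m=4n+2$, which is prime to $n$. As $EE'=0$, the product of $c_1(L)$ with $ah+bE+b'E'$ is
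\[ma\,h^2+(mb-na)\,hE+(mb'-na)\,hE'-nb\,E^2-nb'\,E'^2.\]
Suppose that it vanishes mod $p$. If $p$ does not divide $n$, the last two coefficients give $b=b'=0$, and the second then gives $a=0$. If $p$ divides $n$, it does not divide $m$, and the first three coefficients give $a=b=b'=0$. Hence Lemma \ref{lem:complex_IHC} applies.

Let $\lambda\in\Hr^2_G(W(\Cb),\Zb/2)$ be the class of $X$. Since $h$ is defined over $\Rb$, $m$ is even and $n$ is odd, $\lambda$ is also the class of the real divisor $E+E'$. The group $G$ exchanges the two connected components of this divisor, so $\omega$ restricts to zero on it, and $\omega\lambda=0$ by the projection formula. Now let $Z$ be a $1$-cycle on $X$. By Theorem \ref{theo:real_NL}, the class $\cl(Z)$ is the restriction of some $\xi\in\Hr^4_G(W(\Cb),\Zb(2))$. Therefore
\[\deg(\omega^2\cl(Z))=\deg(\omega^2\xi\lambda)=0,\]
where the second degree is taken on $W$.
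\end{proof}

We can now answer \cite[Question 4.9]{BW1}.

\begin{theo}\label{theo:main}
Let $d\geq 3$ and $r\geq 1$. There exist smooth projective varieties $X$ of dimension $d$ over $\Rb$ such that $X(\Cb)$ is simply connected, $\Hr^2(X,\Osc_X)=0$ and $\Hr^{2d-2}(X(\Cb),\Zb)$ is generated by classes of algebraic curves, of each of the following two kinds.
\begin{enumerate}
\item The subspace $\Hr_1^\alg(X(\Rb),\Zb/2)$ has codimension at least $r$ in $\Hr_1(X(\Rb),\Zb/2)$.
\item The set $X(\Rb)$ is empty and every geometrically irreducible curve on $X$ has odd geometric genus.
\end{enumerate}
These varieties fail the real integral Hodge conjecture for $1$-cycles.
\end{theo}

\begin{proof}
For the first kind, let $X_0$ be given by Proposition \ref{prop:loops}, where $\Sigma$ is the boundary of a smooth regular neighbourhood of a bouquet of $r$ circles in $\Rb^4$, so that $\Hr_1(\Sigma,\Zb/2)\simeq(\Zb/2)^r$. For the second kind, let $X_0$ be given by Proposition \ref{prop:even_genus}. In both cases, set $X=X_0\times\Pb^{d-3}$ and let $p:X\to X_0$ be the projection. Then $X(\Cb)$ is simply connected and $\Hr^2(X,\Osc_X)=0$. By the K\"unneth formula, the group $\Hr_2(X(\Cb),\Zb)$ is generated by classes of curves.

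In the first case, the map $p_*$ is surjective on $\Hr_1(-(\Rb),\Zb/2)$ and preserves algebraic classes. So the codimension of the algebraic classes is at least as large for $X$ as for $X_0$, where it is at least $r$. In the second case, every curve $C\subseteq X$ satisfies
\[\deg(\omega^2\cl(C))=\deg(\omega^2\cl(p_*C))=0,\]
and we apply Lemma \ref{lem:parity}. The last assertion follows from Theorem \ref{theo:BW}.
\end{proof}

\subsection{An example: zero-cycles over $\Rb(t)$}

For a fibration over $\Pb^1_\Rb$ with rationally connected generic fibre, a smooth section over the real points guarantees the existence of an algebraic section \cite{Wu26}. Theorem \ref{theo:real_NL} shows that for general fibres it does not even guarantee a multisection of odd degree, and this remains true when there is no obstruction over $\Cb$.

\begin{prop}\label{prop:index}
There exist a smooth projective real threefold $X$ and a morphism $f:X\to\Pb^1_\Rb$ such that $X(\Rb)\to\Pb^1(\Rb)$ has a $C^\infty$ section, and such that the generic fibre of $f$ has a zero-cycle of degree $1$ over $\Cb(t)$ but no zero-cycle of odd degree over $\Rb(t)$.
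\end{prop}

\begin{proof}
Let $S\subseteq\Pb^3_\Rb$ be the smooth quadric whose real locus is a sphere; complex conjugation exchanges its two rulings. For a large odd integer $n$, set $W'=\Pb^1\times S$ and $L'=\Osc(n+1)\boxtimes\Osc_S(n)$, and then $W=\Pb^1\times W'$ and $L=\Osc(n+1)\boxtimes L'$. The bundle $L$ is admissible by Lemma \ref{lem:admissible}. Choose a section $F'$ of $L'$ that vanishes transversally at some real point, and a very general section $F$ of $L$ close to $(u^2+v^2)^{(n+1)/2}F'$, where $[u:v]$ are the coordinates on the first factor. Let $f$ be the projection of $X=X_F$ to that factor. The implicit function theorem, applied along an arc of $W'(\Rb)$ transverse to the zero set of $F'$, gives a $C^\infty$ section of $f$ over $\Pb^1(\Rb)$.

Let $\ell_1,\ell_2,\ell_3$ be the classes of the three rulings of $W'_\Cb=(\Pb^1)^3$. They have degrees $n+1$, $n$ and $n$ with respect to $L'$. They cut out zero-cycles of these degrees on the generic fibre over $\Cb(t)$, which thus has a zero-cycle of degree $1$.

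Now let $C$ be a curve on $X$. By Theorem \ref{theo:real_NL}, its class is the restriction of some $\xi\in\Hr^4_G(W(\Cb),\Zb(2))$. The restriction of $\xi$ to a real fibre of $W\to\Pb^1$ defines a $G$-invariant element of $\Hr^4(W'(\Cb),\Zb(2))$, necessarily of the form $a\ell_1+b(\ell_2+\ell_3)$. The degree of $C$ over $\Pb^1$ is the product of this element with $c_1(L')$, namely $a(n+1)+2bn$. It is even.
\end{proof}

\end{document}
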